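\documentclass{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{stmaryrd}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newdefinition{definition}{Definition}
\newproof{proof}{Proof}

\newcommand{\code}{\operatorname{code}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\rec}[1]{\langle #1\rangle}
\newcommand{\mem}[1]{\llbracket #1\rrbracket}

\begin{document}
\title{Non-erasing Chomsky-Sch{\"u}tzenberger theorem with an optimal grammar-independent alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chomsky-Sch{\"u}tzenberger theorem (CST) represents a context-free language over $\Sigma$ as $h(D\cap R)$, with $D$ a Dyck language, $R$ a regular language and $h$ a homomorphism.
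Crespi Reghizzi and San Pietro showed that one Dyck language and one letter-to-letter homomorphism can serve all context-free languages over $\Sigma$. Their Dyck alphabet has $O(|\Sigma|^{46})$ symbols, and they asked how far this can be lowered.
We determine the exact minimum. For $|\Sigma|\ge 2$ it is $2|\Sigma|^2$ pairs of brackets, together with $|\Sigma|$ neutral symbols if words of odd length are to be represented.
With this alphabet $R$ can be taken strictly locally testable, of width logarithmic in the grammar size, which is the optimal order for fixed $\Sigma$.
The matching lower bound on the brackets holds for a single language, for every non-erasing homomorphism, and for every regular language $R$.
\end{abstract}

\maketitle

\section{Introduction}
A homomorphic characterization describes a language family as the set of images of simpler languages. Two classical results are of this kind. By Medvedev's theorem, the regular languages are the letter-to-letter images of the local ones. By the theorem of Chomsky and Sch{\"u}tzenberger~\cite{CS63}, or \emph{CST}, the context-free (\emph{CF}) languages are those of the form $h(D\cap R)$, where $D$ is a Dyck language and $R$ is regular. In the original proofs, the auxiliary alphabet grows with the automaton or the grammar. The homomorphism of CST, moreover, erases symbols.

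These two features of CST were first removed separately. Stanley~\cite{Stanley} obtained a Dyck alphabet that depends only on the terminal alphabet $\Sigma$, with an erasing homomorphism. Berstel and Boasson~\cite{BB96}, and independently Okhotin~\cite{Okhotin}, obtained a letter-to-letter homomorphism, with a grammar-dependent alphabet.

Crespi Reghizzi and San Pietro~\cite{CSP16,CSP18} then removed both at once. In~\cite{CSP18} the Dyck alphabet has size $O(|\Sigma|^{46})$ and $R$ is strictly locally testable (\emph{SLT}). That paper also shows that $2|\Sigma|^2$ pairs of brackets suffice for linear grammars in Double Greibach Normal Form (\emph{DGNF}). It notes the trivial lower bound, linear in $|\Sigma|$, and leaves the gap open. We know of no later improvement on either side. The table places the present result among the earlier ones.
\begin{center}
\begin{tabular}{|l||l|l|l|}\hline
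Version & Homomorphism & Pairs of brackets & Grammars\\\hline\hline
\cite{CS63} & erasing & grammar-dependent & all\\
\cite{Stanley} & erasing & $|\Sigma|+2$ & all\\
\cite{BB96,Okhotin} & letter-to-letter & grammar-dependent & all\\
\cite{CSP18} & letter-to-letter & $O(|\Sigma|^{46})$ & all\\
\cite{CSP18} & letter-to-letter & $2|\Sigma|^2$ & linear DGNF\\\hline
this paper & letter-to-letter & $2|\Sigma|^2$, optimal & all\\\hline
\end{tabular}
\end{center}

This paper closes the gap. We prove that a pair of brackets only has to carry the two letters it stands for and \emph{one} further bit, and that this bit cannot be spared for any pair of letters. As a consequence we can say exactly which Dyck alphabets and letter-to-letter homomorphisms represent all CF languages.

The difficulty is the following. A letter used as a bracket for storing control information is no longer free to be matched with the letter that the grammar relates it to. It must then be remembered in some other way. This may take $\log|\Sigma|$ bits, while its bracket offers only one. We make up the difference by choosing \emph{where} brackets close. A factor with few distinct letters is cheap to remember. A factor with many distinct letters offers many closing brackets to choose from, and the choice itself stores information. Among sufficiently many neighbouring subtrees of a derivation tree, the second effect can always be made to compensate the first.

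Several ingredients come from earlier work. Brackets labeled by two letters and a digit, and the grouping of letters into blocks, are from~\cite{CSP18}. Spreading the code of a state over many positions to obtain an SLT language is the method of the extended Medvedev theorem~\cite{CSP12}. Our two ways of traversing a path are those of left-corner~\cite{RL70} and of top-down parsing. The view of a CF language through freely chosen matchings of positions is also found in~\cite{LST}.

Paper organization: Sect.~\ref{sec:prel} fixes the notation, recalls the result of~\cite{CSP18} and proves the lower bound. Sect.~\ref{sec:main} proves the upper bound, first with six extra bits per pair of brackets and then with one. Sect.~\ref{sec:complexity} draws the consequences for the alphabet size and the SLT width. The conclusion lists some remaining questions.

\section{Preliminaries and basic properties}\label{sec:prel}
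For standard notions see~\cite{Harrison}. Throughout, $\Sigma$ is a finite alphabet with $s=|\Sigma|\ge2$ letters; CF languages over one letter are regular, and we leave them aside. Logarithms are in base 2. In bounds involving the size of a grammar, the constants hidden by $O(\cdot)$ may depend on $s$ and on nothing else.

The $i$-th letter of a word $x$ is $x(i)$, its reversal is $x^R$, and $\Sigma^{<k}$ is the set of words shorter than $k$. A homomorphism is \emph{non-erasing} if no letter is mapped to $\varepsilon$, and \emph{letter-to-letter} if letters are mapped to letters. A grammar is in \emph{Chomsky normal form} (CNF) if its rules have the forms $A\to BC$ and $A\to a$. The language of the nonterminal $A$ is $L(A)$. NFA stands for nondeterministic finite automaton.

A \emph{Dyck alphabet} consists of pairs of brackets and possibly of \emph{neutral} symbols~\cite{Okhotin}. A word is \emph{well nested} if its brackets are properly matched once the neutral symbols are deleted. The \emph{Dyck language} is the set of well-nested words. Two matched occurrences of brackets form an \emph{arc}.

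\begin{definition}[\cite{MP71}]
A language $T\subseteq\Omega^*$ is \emph{$k$-SLT}, or SLT of \emph{width} $k\ge 2$, if there are sets $I,E\subseteq\Omega^{k-1}$ and $F\subseteq\Omega^k$ with the following property. A word of length at least $k-1$ is in $T$ exactly when it has a prefix in $I$, a suffix in $E$, and all its factors of length $k$ in $F$. No condition is placed on the shorter words of $T$.
\end{definition}

We use one direction of a criterion of de Luca and Restivo~\cite{dLR}.
\begin{lemma}\label{lm:splice}
Suppose that $xvy\in T$, $x'vy'\in T$ and $|v|=k-1$ always imply $xvy'\in T$. Then $T$ is $k$-SLT.
\end{lemma}
\begin{proof}
Let $I,E,F$ consist of the prefixes, suffixes and factors of the required lengths of the words of $T$, and let $w$ pass the test. Every prefix $xv$ of $w$, with $|v|=k-1$, is a prefix of a word of $T$. Indeed, this holds for $x=\varepsilon$; and if it holds for $xv$ and $va\in F$, the hypothesis gives it for $xva$. Finally, write $w=xv$ with $v\in E$ and apply the hypothesis with $y'=\varepsilon$.\qed
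\end{proof}

\subsection{The previous grammar-independent statement of CST}
The result to be improved is the following.
\begin{theorem}[Crespi Reghizzi and San Pietro~\cite{CSP18}]\label{th:old}
There are a Dyck language $D$ over $O(|\Sigma|^{46})$ pairs of brackets and $|\Sigma|$ neutral symbols, and a letter-to-letter homomorphism $\rho$, such that every CF language over $\Sigma$ equals $\rho(D\cap T)$ for some regular language $T$.
\end{theorem}
Our proofs do not use Th.~\ref{th:old}, but we keep the shape of its alphabet.
\begin{definition}
For $p\ge1$, the Dyck alphabet $\Omega^{(p)}_\Sigma$ has the pairs of brackets $[_{a,b,t}$ and $]_{a,b,t}$, for all $a,b\in\Sigma$ and all \emph{tags} $t\in\{0,1\}^p$. Its neutral symbols are the letters of $\Sigma$. Its Dyck language is $D^{(p)}_\Sigma$. The homomorphism $\rho$ is given by
\[
\rho([_{a,b,t})=a,\qquad \rho(]_{a,b,t})=b,\qquad \rho(a)=a .
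\]
\end{definition}
Thus $\Omega^{(1)}_\Sigma$ has $2s^2$ pairs of brackets and $s$ neutral symbols.

\subsection{A lower bound on the Dyck alphabet}\label{sec:lower}
\begin{theorem}\label{th:lower}
There is a CF language $K\subseteq(\Sigma^2)^*$ with the following property. Let $K=h(D\cap R)$, where $D$ is a Dyck language with any number of neutral symbols, $R$ is regular and $h$ is non-erasing. Then, for all $a,b\in\Sigma$, at least two pairs of brackets have the opening bracket mapped into $a^+$ and the closing bracket into $b^+$. In particular, $D$ has at least $2s^2$ pairs of brackets.
\end{theorem}
\begin{proof}
For each letter $a$ fix a letter $\bar a\ne a$. Let $K$ be the union, over all $a,b\in\Sigma$, of the CF languages
\[
K_{ab}=\{\,a^{l+i}\;\bar a\;a^{i+j}\;\bar a\,\bar b\;b^{j+k}\;\bar b\;b^{k+3l}\mid i,j,k,l\ge1\,\}.
\]
Fix $a$ and $b$. After intersecting $R$ with $h^{-1}(a\Sigma^*b)$ we may assume that $h(D\cap R)=K_{ab}$. Let $R$ be accepted by an NFA with $q$ states.

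A word of $K_{ab}$ factors uniquely into four \emph{runs} and four barred \emph{separators}. Its vector of run lengths is $i\,g_{12}+j\,g_{23}+k\,g_{34}+l\,g_{14}$, where
\[
g_{12}=(1,1,0,0),\quad g_{23}=(0,1,1,0),\quad g_{34}=(0,0,1,1),\quad g_{14}=(1,0,0,3)
\]
are linearly independent. Suppose that a nonzero vector can be added arbitrarily often to the vector of a word without leaving $K_{ab}$. Then its coefficients in this basis are nonnegative. Hence:
\begin{quote}
$(*)$ if such a vector has at most two nonzero entries, it is a positive multiple of one of $g_{12},g_{23},g_{34},g_{14}$.
\end{quote}
Consider $\omega\in D\cap R$ with an accepting computation. At most four symbols of $\omega$, called \emph{special}, have a separator in their image. Every other symbol lies in one run. An \emph{$(r,r')$-arc} opens in run $r$ and closes in run $r'$.

\emph{Pumping.} Suppose that two nested $(r,r')$-arcs have the same state before the opening bracket and the same state after the closing bracket. Then the part of the outer arc not in the inner one can be deleted or repeated within $D\cap R$. This changes only the lengths of runs $r$ and $r'$. By $(*)$, $rr'$ is one of $12,23,34,14$, and the deletion changes only the coefficient of $g_{rr'}$. For $r<r'$ all $(r,r')$-arcs are nested, so a deletion is possible whenever there are more than $q^2$ of them.

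It follows that a well-nested factor lying in one run has depth at most $q^2$. By $(*)$ again, no such nonempty factor starts and ends in the same state, so none is a product of $q$ nonempty well-nested words. These factors therefore have bounded length. Removing the special symbols, their partners and the ends of the arcs between different runs cuts $\omega$ into such factors. Hence $|h(\omega)|$ is bounded by a function of the number of arcs between different runs.

\emph{All four kinds of arcs are numerous.} Let $\omega$ represent the word with $i=j=k=l=N$, for $N$ large. We claim that it has more than $q^2$ $(r,r')$-arcs for each $rr'\in\{12,23,34,14\}$. If this fails for some $rr'$, apply deletions to the other pairs of runs until no two runs are joined by more than $q^2$ arcs. The resulting word has length bounded independently of $N$, yet its coefficient of $g_{rr'}$ is still $N$. This is impossible.

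\emph{One pair of brackets is not enough.} Consider the chain of all arcs nested between the outermost $(1,4)$-arc and the innermost $(2,3)$-arc, these two included. No arc of the chain opens at the special symbol between runs 1 and 2, because it would cross a $(1,2)$-arc. Likewise, none closes at the special symbol between runs 3 and 4. So each of them has its opening bracket mapped into $a^+$ and its closing bracket into $b^+$.

Suppose that there is only one such pair of brackets. The first $q+1$ arcs of the chain are $(1,4)$-arcs, and two of them have the same state before the opening bracket. This gives a loop $u$ of the NFA, lying in run 1, made of $p>0$ opening brackets of the chain and of well-nested words. In the same way, the last $q+1$ arcs give a loop $v$, lying in run 3, made of $p'>0$ closing brackets of the chain and of well-nested words. Insert $u^{p't}$ next to $u$ and $v^{pt}$ next to $v$. The new word is in $R$ for every $t\ge0$. It is also in $D$, since all arcs of the chain use the same pair of brackets. Only runs 1 and 3 have grown, which contradicts $(*)$.\qed
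\end{proof}

\section{Optimal homomorphic characterization}\label{sec:main}
We first construct an automaton that parses a word while storing its stack in brackets. We then show that the part of the stack not yet stored can be kept bounded. This gives a CST with six-bit tags. The last subsection reduces the tags to one bit.

\subsection{Preliminaries on codes and on a parsing automaton}\label{sec:parser}
Fix a CNF grammar $G$ with $n\ge2$ nonterminals and axiom $S$. Put
\begin{gather*}
\kappa=\lceil\log s\rceil+1,\qquad \Lambda=\kappa(\kappa+3),\qquad J=2\kappa\, s\,2^s\Lambda^{4\kappa},\\
\Theta_i=8\kappa\tau J^{2i}\quad(i\ge0),\qquad M=2\Theta_{4J+1},\qquad H=10\kappa M,
\end{gather*}
where $\tau$ is the least integer such that $\tau\ge s$, $\tau\ge\log n$ and $2^\tau>4H$. Since $H$ is $\tau$ times a function of $s$, such an integer exists, and $\tau$, $M$, $H$ are all $O(\log n)$. A nonterminal, a subset of $\Sigma$, or an integer up to $4H$ can be written with $\tau$ bits. Subtrees with at least $M$ leaves will be treated recursively, and at most $H$ bits will be carried across each of them.

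\paragraph{Coding of words}
Cut a word $x$, from the left, into \emph{cells} of $s$ letters; the last cell may be shorter. A cell with $d$ distinct letters is coded by the set of these letters, in $s$ bits, followed by $\lceil\log d\rceil$ bits per letter. Let $\code(x)$ be the concatenation of the codes of the cells, and $\|x\|$ its length. Given $|x|$, this code can be decoded from left to right. Clearly $\|x\|\le\|xy\|$ and $\|x\|\le\kappa|x|+s$. If $s$ divides $|x|$, then $\|x\|\le\kappa|x|$ and $\code(xy)=\code(x)\code(y)$.

\paragraph{Records and memories}
A \emph{record} denotes a language that remains to be read. There are three kinds, where $A,B$ are nonterminals and $x,y$ are words of length at most $M$:
\[
\begin{array}{c|c|c}
\text{record}&\text{language}&\text{body}\\\hline
\rec{A}&L(A)&\varepsilon\\
\rec{A,x,B}&\{y\in\Sigma^*\mid A\Rightarrow^* xBy\}&\code(x)\\
\rec{y}&\{y\}&\code(y^R)
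\end{array}
\]
A record is coded by a header of exactly $4\tau$ bits followed by its body. The header starts with 1 and gives the kind, the nonterminals and the length of the word. The \emph{size} of a record is the length of its code. A list $\alpha$ of records, written with its top first, denotes the product $L(\alpha)$ of their languages.

A \emph{memory} is a pair $(\alpha,\gamma)$ of a list of records and a bit string. Its code $\mem{\alpha,\gamma}$ consists of the codes of the records, one bit 0, and $\gamma$. This coding is injective. The \emph{size} of the memory is $|\mem{\alpha,\gamma}|-1$, that is, $|\gamma|$ plus the sizes of the records.

\paragraph{Frames}
A \emph{frame} of length $m$, with $5\tau\le m\le M$, is a sequence $f$ of triples $(a_i,b_i,t_i)\in\Sigma\times\Sigma\times\{0,1\}^6$, $1\le i\le m$, in which the first bit of $t_i$ is 1 exactly for $i=1$. Its two halves are
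\[
\op(f)=[_{a_1,b_1,t_1}\cdots[_{a_m,b_m,t_m},\qquad
\cl(f)=\,]_{a_m,b_m,t_m}\cdots\,]_{a_1,b_1,t_1}.
\]
Read \emph{from the outside in}, they spell $a_1\cdots a_m$ and $b_1\cdots b_m$.

The other $5m$ bits of the tags hold four fields of $\tau$ bits and a word $\sigma$ of $4m+1$ bits. The fields specify a factorization $\sigma=\sigma_1\sigma_2$, a length, and a bit string $\psi$ obtained in one of two ways:
\begin{itemize}
\item $\psi=\code(z)$, where $z$ is a prefix, of specified length, of one of the two spelled words;
\item $\psi$ is the image of one of the two spelled words, all of whose letters lie in a specified set $\Phi\subseteq\Sigma$ with $2^e$ elements, under a fixed bijection $\Phi\to\{0,1\}^e$.
\end{itemize}
The \emph{content} $\cont(f)$ is the prefix of $\sigma_1\psi\sigma_2$ of the specified length. Only frames whose fields make sense are considered.

\begin{lemma}\label{lm:frame}
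Let $(\beta,\gamma)$ be a memory of size $\nu\le3H$, and let $5\tau\le m\le M$. In each case below there is a frame $f$ of length $m$ with the prescribed letters such that $\mem{\beta,\gamma}=\cont(f)\gamma'$ and $|\gamma'|\le\max(0,\nu-k)$.
\begin{enumerate}[a)]
\item Both spelled words are prescribed, and $k=4m$.
\item Both are prescribed, one of them has a prefix $z$ such that $\code(z)$ occurs in $\mem{\beta,\gamma}$ after at most $4m$ bits, and $k=4m+\|z\|$.
\item One is prescribed, the other may be any word of $\Phi^m$, where $|\Phi|=2^e$, and $k=(4+e)m$.
\end{enumerate}
\end{lemma}
\begin{proof}
The string $\mem{\beta,\gamma}$ has $\nu+1$ bits; pad it with zeros on the right. In each case its first $k+1$ bits can be written as $\sigma_1\psi\sigma_2$. In a) take $\psi=\varepsilon$, in b) take $\psi=\code(z)$, and in c) take $\sigma_1=\varepsilon$ and choose the free letters to give the first $em$ bits. Specify the length $\min(k,\nu)+1$.\qed
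\end{proof}

\paragraph{The parser}
The parser $\mathcal P$ is a finite automaton with two one-way input tapes, one for letters and one for brackets. Its states are the memories of size at most $3H$. It starts in $(\rec S,\varepsilon)$ and accepts in $(\varepsilon,\varepsilon)$. It has all the following moves.
\begin{description}
\item[Parse:] read $z\in\Sigma^*$, $|z|\le M$, and go from $(\alpha,\gamma)$ to $(\alpha',\gamma)$, provided that $z\,L(\alpha')\subseteq L(\alpha)$.
\item[Save $f$:] read $\op(f)$ and go from $(\alpha\beta,\gamma)$ to $(\alpha,\gamma')$, provided that $\mem{\beta,\gamma}=\cont(f)\gamma'$.
\item[Restore $f$:] read $\cl(f)$ and go from $(\alpha,\gamma')$ to $(\alpha\beta,\gamma)$, under the same condition.
\end{description}

\begin{lemma}\label{lm:sound}
If $\mathcal P$ accepts $(w,\xi)$ and $\xi$ is well nested, then $w\in L(G)$.
\end{lemma}
\begin{proof}
Only the outermost pair of brackets of a frame has a tag starting with 1. Since $\xi$ is well nested, each restore move therefore concerns the last frame saved and not yet restored. For the sequence $\mathcal F$ of pending frames and the current memory, define a list of records by
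\[
U(\varepsilon;\alpha,\gamma)=\alpha,\qquad
U(\mathcal Ff;\alpha,\gamma')=\alpha\,U(\mathcal F;\beta,\gamma)\ \text{ where }\mem{\beta,\gamma}=\cont(f)\gamma'.
\]
By injectivity of the coding and induction on the computation, $U$ is always defined, and save and restore moves do not change it. A parse move reading $z$ changes it to a list $U'$ with $zL(U')\subseteq L(U)$. Hence $w'L(U)\subseteq L(G)$ at all times, where $w'$ is the word read so far. At the end $w'=w$ and $U$ is empty.\qed
\end{proof}

For a word $\omega$ over $\Omega^{(6)}_\Sigma$, let $\br(\omega)$ be obtained by deleting the neutral symbols. A computation of $\mathcal P$ on $(\rho(\omega),\br(\omega))$ is \emph{timely} if every save or restore move reads brackets whose positions in $\omega$ differ by at most $2M$ from the number of letters read so far.

\begin{lemma}\label{lm:nfa}
There is an NFA with $n^{O(1)}$ states that accepts $\omega$ whenever $\mathcal P$ has a timely accepting computation on $(\rho(\omega),\br(\omega))$, and accepts $\omega$ only if $\mathcal P$ accepts this pair.
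\end{lemma}
\begin{proof}
The NFA stores a state of $\mathcal P$ and two queues of at most $5M$ symbols. On reading a symbol, it appends its image under $\rho$ to the first queue, and also appends the symbol to the second queue if it is a bracket. The moves of $\mathcal P$ become $\varepsilon$-moves that consume the queues. It accepts when $\mathcal P$ accepts and both queues are empty.

To simulate a timely computation, read input only when the next move needs it. When $i$ letters have been consumed, at most $i+2M$ symbols have been read, and every unconsumed bracket has position at least $i-2M$. So the queues do not overflow. The number of states is $2^{O(H)}=n^{O(1)}$.\qed
\end{proof}

\paragraph{Links in a derivation tree}
Fix a derivation tree of $G$, regarded as a binary tree whose leaves are the nodes rewritten by rules $A\to a$. We identify a node with its subtree and with the positions of its yield, and write $\rec X$ for the record of the label of node $X$. To \emph{process} $X$ means to read its yield while going from a memory $(\rec X\beta,\gamma)$ to $(\beta,\gamma)$. A node is \emph{big} if its yield has at least $M$ letters, and \emph{small} otherwise. A small node can be processed by one parse move.

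A \emph{link} is a downward path, possibly empty, from a node $X$ to a node $X'$. At each step the sibling of the lower node \emph{hangs} on the left or on the right. The yield of $X$ is $x\cdot(\text{yield of }X')\cdot y$, and we call $x$ and $y$ the \emph{left} and \emph{right word} of the link. A link may be \emph{stored} on the left, with \emph{stored word} $z=x$, or on the right, with stored word $z=y^R$. We require $|z|\le M$. Its \emph{active} nodes are $X'$ and the nodes hanging on the side that is not stored. Its \emph{cost} is $8\tau+\|z\|$.

\begin{lemma}\label{lm:link}
Given a stored link from $X$ to $X'$, the node $X$ can be processed by processing the active nodes from left to right, with parse moves in between. These moves affect only $\rec X$ and the records that replace it. Apart from the top one, these records have total size at most the cost of the link. When the processing of $X'$ starts, they are $\rec{X'}$ followed by a single record with body $\code(z)$.
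\end{lemma}
\begin{proof}
Let $A_0,\dots,A_k$ be the labels along the link and $B_i$ the label of the node hanging at step $i$. Let $x_i,y_i$ be the left and right words of the first $i$ steps.

If the left side is stored, read $x_k$ and replace $\rec{A_0}$ by $\rec{A_k}\rec{A_0,x_k,A_k}$. Process $X'$. Then, for $i=k,\dots,1$, replace $\rec{A_0,x_i,A_i}$ by $\rec{A_0,x_{i-1},A_{i-1}}$. If step $i$ has its node on the right, the same move puts $\rec{B_i}$ on top, and that node is processed. Finally delete $\rec{A_0,\varepsilon,A_0}$.

If the right side is stored, replace $\rec{A_0}$ by $\rec{A_0}\rec{y_0}$, where $y_0=\varepsilon$. For $i=1,\dots,k$, replace $\rec{A_{i-1}}\rec{y_{i-1}}$ by $\rec{A_i}\rec{y_i}$. If step $i$ has its node on the left, the same move puts $\rec{B_i}$ on top, and that node is processed. Finally process $X'$, then read $y_k$ and delete $\rec{y_k}$.

The inclusion required by each move follows from the definition of the records and the rule used at step $i$. The size bound holds because $x_i$ is a prefix of $x_k$ and $y_i^R$ is a prefix of $y_k^R$.\qed
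\end{proof}

\subsection{Main result and proof}
\begin{theorem}\label{th:main}
For every CF language $L\subseteq\Sigma^*$ there is an SLT language $T$ over $\Omega^{(1)}_\Sigma$ such that
\[
L=\rho\bigl(D^{(1)}_\Sigma\cap T\bigr).
\]
A word of $T$ has one neutral symbol if its length is odd and none otherwise. If $L\setminus\{\varepsilon\}$ has a CNF grammar with $n\ge2$ nonterminals, the width of $T$ is $O(\log n)$.
\end{theorem}
The essential work lies in the following weaker statement. Th.~\ref{th:main} is deduced from it in Sect.~\ref{sec:onebit}.

\subsubsection{The case of six-bit tags}
\begin{theorem}\label{th:six}
For every CNF grammar $G$ with $n\ge2$ nonterminals there is a language $R$, accepted by an NFA with $n^{O(1)}$ states, such that $L(G)=\rho(D^{(6)}_\Sigma\cap R)$.
\end{theorem}
In view of Lm.~\ref{lm:sound} and Lm.~\ref{lm:nfa}, we must find a timely computation for every word of $L(G)$. Links add information to the memory and frames remove it. We arrange them so that, on the way from a big node to the next ones, at least as much is removed as is added.

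\begin{definition}\label{def:plan}
A \emph{plan} for a big node $X$ consists of links and of places for frames.

A stored link starts at $X$. Further stored links may start at some of its active nodes, and so on, with at most five levels of nesting. The active nodes at which no link starts are \emph{terminal}; they must be proper descendants of $X$. The \emph{cost} of a terminal node is the sum of the costs of the nested links through which it is reached.

Each frame is given a length $m$, with $5\tau\le m\le M$, an opening \emph{window} and a closing window. Windows are intervals of at most $M$ positions of $X$, disjoint from one another and from the big terminal nodes. The pairs of windows are well nested. A frame \emph{encloses} what lies between its windows. There are three kinds of frames.
\begin{enumerate}[a)]
\item A \emph{plain} frame has two windows of $m$ positions. Its \emph{capacity} is $4m$.
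\item A \emph{copy} frame belongs to a big terminal node $C$. It has two windows of $m$ positions, all within distance $2M$ of $C$. It encloses $C$, but no other big terminal node and no other window. One of its windows, read from the outside in, has a prefix $z$ such that $\code(z)$ occurs after at most $4m$ bits in the code of the records that the links place under $\rec C$. Its capacity is $4m+\|z\|$.
\item A \emph{choice} frame has one window of $m$ positions. The other window contains every word of $\Phi^m$ as a subsequence, for some $\Phi\subseteq\Sigma$ with $2^e$ letters. Its capacity is $(4+e)m$.
\end{enumerate}
A big terminal node is \emph{paid} if its cost is at most the capacity of its copy frame, or at most the total capacity of the plain and choice frames enclosing it. A plan is \emph{good} if all its big terminal nodes are paid.
\end{definition}

\begin{lemma}\label{lm:exec}
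Suppose that every big node of the tree has a good plan. Let $X$ be any node and $(\beta,\gamma)$ a memory of size at most $H$. Then there are $\omega\in D^{(6)}_\Sigma$, with $\rho(\omega)$ the yield of $X$, and a timely computation on $(\rho(\omega),\br(\omega))$ from $(\rec X\beta,\gamma)$ to $(\beta,\gamma)$.
\end{lemma}
\begin{proof}
We use induction on the length of the yield. If $X$ is small, one parse move and neutral symbols suffice. Otherwise, follow the links of a good plan as in Lm.~\ref{lm:link}. Process each small terminal node by one parse move, and each big terminal node by the induction hypothesis. The memory then consists of \emph{local} records, derived from $\rec X$, on top of a \emph{base}. The base is initially $(\beta,\gamma)$, and the parse moves of the plan neither depend on it nor change it.

Insert the frames as follows. A plain or choice frame is saved right after the parse move that reads the last position of its opening window. It is restored right after the move that reads the last position of its closing window. Windows that end within the same move are handled from left to right. Such a frame saves the current base, which becomes $(\varepsilon,\gamma')$, and leaves the local records in place. A copy frame for $C$ is saved just before $C$ is processed and restored just afterwards. It saves the whole memory under $\rec C$.

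In each case choose the frame by the corresponding part of Lm.~\ref{lm:frame}, and put its brackets on positions of its windows that carry the required letters. For a choice frame this is possible by the subsequence condition. The positions used neither by these frames nor by the recursion receive neutral symbols.

By Def.~\ref{def:plan}, the frames and the recursive computations are handled in the order of their brackets, and in a well-nested way. So $\omega$ is well nested, and each restore move finds the bit string left by its save move and undoes it. The computation is timely, because windows and parse moves span at most $M$ positions, and copy frames lie within distance $2M$ of their nodes.

It remains to check the sizes. A link costs at most $8\tau+\kappa M+s\le2\kappa M$, so five nested links cost at most $H$. Saving never increases the size. Hence the memory has size at most $2H+4\tau\le3H$. Now let $C$ be a big terminal node, of cost $k\le H$. If $C$ is paid by plain and choice frames, the base has been reduced to size at most $H-k$. If it is paid by its copy frame, that frame reduces a memory of size at most $H+k$ to size at most $H$. In both cases the memory under $\rec C$ has size at most $H$, as the induction hypothesis requires.\qed
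\end{proof}

\paragraph{Links with two long sides}
The next lemma handles the parts of a tree that behave like a linear grammar.

\begin{lemma}\label{lm:chain}
Let $c\ge0$ be a multiple of $s$, and let $m\ge 5\tau$ satisfy $m\ge\kappa c$ and $c+m\le M$. Consider a link from $X$ whose hanging nodes are all small and whose two words have at least $c+m$ letters each. Then $X$ can be processed through two nested stored links that reach a proper descendant $Y$, all other terminal nodes being small. If $Y$ is big, it has a copy frame that avoids the first $c$ and the last $c$ positions of $X$, and whose capacity exceeds the cost of the two links by at least $4m-16\tau-\kappa c$.
\end{lemma}
\begin{proof}
Let $Y$ be the first node of the link at which both words have at least $c+m$ letters. At the parent of $Y$, the word on some side is still shorter, and the last step has its hanging node on that side. Store the link from $X$ to the parent on that side; its stored word $z$ has fewer than $c+m$ letters. Store the last step on the other side, with empty stored word. The two links cost $16\tau+\|z\|$.

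On the side of $z$, take as window the positions $c+1,\dots,c+m$ of $X$, counted from the outside. On the other side take the $m$ positions adjacent to $Y$. Both windows avoid the outermost $c$ positions. They are within distance $2M$ of $Y$, because the last hanging node is small.

Write $z=z''z'$ with $|z''|=\min(c,|z|)$. Then $z'$ is a prefix of the first window read from the outside in. Also $\code(z)=\code(z'')\code(z')$ and $\|z''\|\le\kappa c$. Under $\rec Y$ lie a record with empty body and then the record with body $\code(z)$. So $\code(z')$ occurs after at most $8\tau+\kappa c\le4m$ bits. The capacity is $4m+\|z'\|\ge4m+\|z\|-\kappa c$.\qed
\end{proof}

\paragraph{Existence of good plans}
\begin{lemma}\label{lm:plan}
Every big node $X$ has a good plan.
\end{lemma}
\begin{proof}
\textbf{Step 1: the top of the subtree.} Descend from $X$ as long as exactly one child is big, and let $X_0$ be the node reached. All nodes hanging from this link are small. If both its words have at least $5\tau$ letters, Lm.~\ref{lm:chain} with $c=0$ and $m=5\tau$ gives a good plan.

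Otherwise store the link on a side with fewer than $5\tau$ letters. Then store, on the left, the single step from $X_0$ to its left child $X_L$. The active nodes of this second link are $X_L$ and the right child $X_R$. Together the two links cost at most
\begin{equation}\label{eq:top}
17\tau+5\kappa\tau\le2\Theta_0 .
\end{equation}
If $X_L$ and $X_R$ are small, the plan is complete. So assume that both are big. We shall use one plain frame, the \emph{cover}, which opens in $X_L$ and closes in $X_R$. We describe the construction in $X_L$. The construction in $X_R$ is its mirror image, with yields read from right to left; this is legitimate because Def.~\ref{def:plan} and Lm.~\ref{lm:link} treat the two sides alike. The parameters of Step 3 are common to both sides.

\medskip\noindent
\textbf{Step 2: a descending path.} From $X_L$, go to the left child if it is big and to the right child otherwise, until a leaf is reached. All nodes hanging on the left of this path are small. Let $Z$ be the last node of the path such that the left word $u_0$ of the link from $X_L$ to $Z$ has fewer than $\Theta_0$ letters.

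Let $C_1,C_2,\dots$ be the big nodes hanging from the path below $Z$, from top to bottom. They all hang on the right. Removing their steps cuts the path below $Z$ into links, possibly empty, called \emph{stretches}. Stretch $j$ comes just before the step of $C_j$, except that the last stretch ends at the leaf. Let $u_j$ and $y_j$ be the left and right words of stretch $j$. By the choice of $Z$, we have $|u_0u_1|\ge\Theta_0$.

From the last big node of the path onwards, the path always goes right, and at least $M-1$ letters hang on its left. So $Z$ is not the leaf, and the left word of the last stretch has at least $M-\Theta_0>M/2$ letters.

\medskip\noindent
\textbf{Step 3: choice of the scales.} The first $J$ stretches of the two sides give at most $4J$ lengths $|u_j|,|y_j|$. One of the $4J+1$ intervals $(\Theta_i,\Theta_{i+1}]$, $0\le i\le4J$, contains none of them. Let $\Theta$ be its lower end. Each of these words is then \emph{short}, of length at most $\Theta$, or \emph{long}, of length greater than $J^2\Theta$. Put
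\[
\mu=2J\Theta,\qquad F_r=s\,2^s\mu\,\Lambda^r\quad(0\le r\le4\kappa).
\]
Note that
\begin{equation}\label{eq:F}
F_{4\kappa}=\frac{J\mu}{2\kappa}\le J^2\Theta\le\frac M2 .
\end{equation}

Call \emph{candidates} those of the nodes $C_1,\dots,C_J$ that exist, on both sides. The \emph{level} of a candidate at scale $r$ is the largest $e\ge0$ such that, among the cells of its first $F_r$ letters, at least $2^s\mu$ contain at least $2^e$ distinct letters each. The value $e=0$ always qualifies, and $e\le\kappa-1$. The level is nondecreasing in $r$. A candidate is \emph{stable} at $r$ if it has the same level at scales $r$ and $r+1$.

Each of the at most $2J$ candidates is unstable for fewer than $\kappa$ values of $r$. Hence there is $r\in\{0,\dots,4\kappa-1\}$ at which fewer than $J/2$ candidates are unstable. Fix this $r$. The length of the cover will be
\[
c=\kappa F_r .
\]
It is a multiple of $s$ and of $\mu$, and $c\ge\kappa\mu$. The capacity of the cover is $4c$.

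A candidate that is stable at $r$, with level $e$, has two properties.
\begin{enumerate}[(i)]
\item \emph{Its prefix of length $F_r$ contains every word of $\Phi^\mu$ as a subsequence, for some $\Phi$ with $2^e$ letters.} Indeed, choose a set of $2^e$ letters in each of the $2^s\mu$ cells given by the definition of level. Some set is chosen at least $\mu$ times.
\item \emph{Its prefix $z$ of length $F_{r+1}$ satisfies $\|z\|\le c+(e+2)F_{r+1}$.} Indeed, fewer than $2^s\mu$ cells have $2^{e+1}$ or more distinct letters, and these take at most $\kappa s2^s\mu=\kappa F_0\le c$ bits in all. Every other cell takes at most $(e+2)s$ bits.
\end{enumerate}

\noindent
\textbf{Step 4: the plan inside $X_L$.} In all cases a third link starts at $X_L$ and follows the path. It is stored on the left, and its stored word has at most $\Theta_0+J\Theta\le\mu$ letters. By \eqref{eq:top}, the first three links cost at most
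\[
2\Theta_0+9\tau+\kappa(J+1)\Theta\le\kappa\mu-8\tau\le c-8\tau .
\]
So a terminal node reached through these three links has cost at most $c$. One reached through a fourth link, with stored word $z$, has cost at most $c+\|z\|$.

Suppose first that some $u_j$ with $j\le J$ is long, and take the least such $j$. The third link ends at the top node $X'$ of stretch $j$. The cover opens on the first $c$ positions of $X'$, which belong to $u_j$. It encloses all nodes hanging on the right of the third link, so these are paid. There are two cases for $X'$.

\emph{Case 1: $y_j$ is short.} The fourth link is stretch $j$, stored on the right. Only its bottom node can be big. That node is enclosed by the cover and has cost at most $c+\kappa\Theta+s\le2c$, so it is paid.

\emph{Case 2: $y_j$ is long.} Apply Lm.~\ref{lm:chain} to stretch $j$, with the present $c$ and $m=\kappa c$. This is allowed, since $c+m\le F_{r+1}\le J^2\Theta$ by \eqref{eq:F}. The copy frame lies inside the cover. Its capacity exceeds the cost of the two new links by at least $3\kappa c-16\tau\ge c$, so its node is paid.

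\emph{Case 3: no $u_j$ with $j\le J$ is long.} The last stretch has more than $M/2\ge J^2\Theta$ letters on its left, so it is not among the first $J$. Hence $C_1,\dots,C_J$ all exist. More than $J/2$ of them are stable at $r$, and more than $J/(2\kappa)$ of these have the same level $e$. Put
\[
g=(F_{r+1}-2c)/\mu .
\]
This is a positive integer, and $g+1\le J/(2\kappa)$ by \eqref{eq:F}. Choose $g+1$ stable candidates of level $e$. Call the leftmost one, $C_j$, the \emph{anchor}, and the other $g$ the \emph{suppliers}.

The third link ends at the left sibling $Y$ of the anchor. Its stored word is $u=u_0u_1\cdots u_j$, and $\Theta_0\le|u|\le\mu\le c$. The anchor and the suppliers are among its active nodes. From the anchor, start a fourth link to its leaf number $F_{r+1}+1$. From each supplier, start a fourth link to its leaf number $F_r+1$. Store all these links on the left. Their stored words are the prefixes of lengths $F_{r+1}$ and $F_r$, which thus lie in no terminal node. Place the frames as follows.
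\begin{itemize}
\item A copy frame for $Y$ opens on $u$ and closes on the first $|u|$ positions of the anchor.
\item The cover opens on positions $c+1,\dots,2c$ of the anchor.
\item The remaining $g\mu$ positions of the prefix of the anchor form the opening windows of $g$ nested choice frames of length $\mu$. Their closing windows are the prefixes of the $g$ suppliers, the innermost frame closing in the leftmost supplier. By (i), each has capacity $(4+e)\mu$.
\end{itemize}
These frames are well nested. We check that every big terminal node in $X_L$ is paid.

The node $Y$ has cost at most $2\Theta_0+8\tau+\|u\|$. The record under $\rec Y$ has body $\code(u)$, so the copy frame has capacity $4|u|+\|u\|\ge4\Theta_0+\|u\|$. This pays for $Y$.

All other terminal nodes in $X_L$ are enclosed by the cover. Those outside the anchor have cost at most $c+\kappa F_r=2c$, so they are paid. Those inside the anchor have cost at most $2c+(e+2)F_{r+1}$, by (ii). They are also enclosed by all $g$ choice frames. Since $F_{r+1}=(\kappa+3)c\ge(4+e)c$, the total capacity of these frames is
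\[
(4+e)(F_{r+1}-2c)\ge(e+2)F_{r+1}.
\]
Together with the cover, this pays for them.

The mirror construction in $X_R$ provides the closing window of the cover and pays for the big terminal nodes of $X_R$. Links are nested at most five deep, so the plan is good.\qed
\end{proof}

\paragraph{Proof of Th.~\ref{th:six}}
Let $R$ be the language of the NFA of Lm.~\ref{lm:nfa}. By Lm.~\ref{lm:sound}, $\rho(D^{(6)}_\Sigma\cap R)\subseteq L(G)$. Conversely, take a derivation tree of $w\in L(G)$. By Lm.~\ref{lm:plan}, we may apply Lm.~\ref{lm:exec} to its root with the empty memory. This gives a well-nested $\omega$ with $\rho(\omega)=w$ and a timely accepting computation, so $\omega\in R$.\qed

\subsubsection{An example}
The following scheme shows Case 3 with two suppliers. Square brackets stand for the copy frame, parentheses for the cover and braces for the choice frames.
\[
\underbrace{[}_{u}\;Y\;
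\underbrace{]\;\;(\;\;\{\;\;\{\;\;\cdots\cdots}_{\text{anchor}}\;\cdots\;
\underbrace{\}\;\cdots\cdots}_{\text{supplier}}\;\cdots\;
\underbrace{\}\;\cdots\cdots}_{\text{supplier}}\;\cdots\;
\underbrace{\cdots\;)\;\cdots}_{X_R}
\]
We illustrate a choice frame on a reduced scale, with length 3 and tags omitted. Let $\Sigma=\{\mathtt a,\mathtt b,\mathtt c,\mathtt d\}$ and $\Phi=\{\mathtt a,\mathtt b\}$, with $\mathtt a\mapsto0$ and $\mathtt b\mapsto1$. Let the opening window be $\mathtt{cdc}$, and let the supplier start with the cells $\mathtt{abab}$, $\mathtt{cabb}$, $\mathtt{bbda}$. To store $\psi=110$, the closing brackets must spell $\mathtt{bba}$ from the outside in. We choose one position in each cell:
\[
[_{\mathtt{c,b}}\;[_{\mathtt{d,b}}\;[_{\mathtt{c,a}}\quad\cdots\quad
\underbrace{]_{\mathtt{c,a}}\;\mathtt{b\;a\;b}}_{\mathtt{abab}}\quad
\underbrace{\mathtt{c\;a}\;]_{\mathtt{d,b}}\;\mathtt b}_{\mathtt{cabb}}\quad
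\underbrace{]_{\mathtt{c,b}}\;\mathtt{b\;d\;a}}_{\mathtt{bbda}}
\]
Any other three bits could be stored without changing the image under $\rho$. In general, a letter of the anchor takes about $e+2$ bits to remember, while the bracket placed on it stores $e+4$.

\subsection{One-bit tags and strict local testability}\label{sec:onebit}
We now prove Th.~\ref{th:main}. We apply Th.~\ref{th:six} to blocks of 26 letters. The 26 one-bit tags of a block have room for a six-bit tag, for marks of the block boundaries, and for part of the code of a state.

\paragraph{Blocks of letters}
Let $\Delta=\Sigma^{26}$, regarded as an alphabet. For $z\in\Sigma^{<26}$, let $L_z$ be the set of words $W\in\Delta^*$ such that $Wz\in L$. As in the quotiented normal form of~\cite{CSP18}, $L_z\setminus\{\varepsilon\}$ has a CNF grammar with $O(n)$ nonterminals. To see this, use nonterminals $(u,A,v)$, with $u,v\in\Sigma^{<26}$, generating $\{W\mid Wv\in uL(A)\}$, and the axiom $(\varepsilon,S,z)$. A rule $A\to BC$ gives the rules $(u,A,v)\to(u,B,u')(u',C,v)$. A rule $A\to a$ gives $(u,A,ua)\to\varepsilon$ if $|ua|<26$, and $(u,A,\varepsilon)\to ua\in\Delta$ if $|ua|=26$. Eliminating empty and unit rules adds no nonterminals.

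By Th.~\ref{th:six}, $L_z=\rho(D^{(6)}_\Delta\cap R_z)$ for a regular language $R_z$, to which we add $\varepsilon$ if $z\in L$. Take one NFA without $\varepsilon$-moves that accepts each $R_z$ with a suitable set $Q_z$ of final states. It has $n^{O(1)}$ states, so they can be coded by $q=O(\log n)$ bits.

Given a computation of this NFA, divide its input into \emph{groups} of $q$ symbols; the last group may be incomplete. \emph{Decorate} each symbol with two bits. The first bit is 1 exactly at the start of a group. Along a group, the second bits spell the code of the state at its start, or a prefix of it if the group is incomplete.

\paragraph{Spelling the decorated symbols}
A \emph{pattern} is a word $110\,y\,011$, where $y$ has 20 bits and no factor $11$. The reversal of a pattern is a pattern. Fix distinct patterns $\pi_{t,d,d'}$ for $t\in\{0,1\}^6$ and $d,d'\in\{0,1\}^2$, for instance by following each of the ten bits with a 0. Fix also four distinct palindromic patterns $\pi_d$.

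Let $U,V\in\Delta$ and $\pi=\pi_{t,d,d'}$, and write $e_i$ for the triple $(U(i),V(27-i),\pi(i))$. We spell decorated symbols by \emph{blocks} of 26 brackets of $\Omega^{(1)}_\Sigma$.
\begin{itemize}
\item The bracket $[_{U,V,t}$ with decoration $d$ is spelled $[_{e_1}\cdots[_{e_{26}}$, for any $d'$.
\item The bracket $]_{U,V,t}$ with decoration $d'$ is spelled $]_{e_{26}}\cdots\,]_{e_1}$, for any $d$.
\item The neutral symbol $U$ with decoration $d$ is spelled $[_{e_1}\cdots[_{e_{13}}\,]_{e_{13}}\cdots\,]_{e_1}$, where now $V=U$ and $\pi=\pi_d$.
\end{itemize}
A block determines the decorated symbol it spells and has the same image under $\rho$. Its tags, read from left to right, form a pattern.

For $z\in\Sigma^{<26}$, define the \emph{tail} $\hat z$ by replacing successive pairs of letters $ab$ with $[_{a,b,0}\,]_{a,b,0}$. If $|z|$ is odd, its last letter stays as a neutral symbol. Let $T$ be the set of words $\xi\hat z$ such that $\xi$ spells the decorated input of a computation from an initial state to $Q_z$. The claim on neutral symbols in Th.~\ref{th:main} is clear.

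\paragraph{The equality $L=\rho(D^{(1)}_\Sigma\cap T)$}
Let $\omega\in D^{(6)}_\Delta\cap R_z$, decorated according to an accepting computation. Spell the two ends of each arc with the same pattern $\pi_{t,d,d'}$, where $d$ and $d'$ are their decorations. With $\hat z$ appended, this gives a well-nested word of $T$ with image $\rho(\omega)z$.

Conversely, let $\xi\hat z\in T$ be well nested, with $\xi$ spelling $\omega\in R_z$. The tail and the blocks of neutral symbols are well nested. After deleting them, we are left with blocks of 26 opening or 26 closing brackets, which must be matched block to block. Matched blocks have the same $U$, $V$ and $t$. Hence $\omega\in D^{(6)}_\Delta$, and $\rho(\xi\hat z)=\rho(\omega)z\in L$.

\paragraph{The language $T$ is SLT}
In a word of $T$, four consecutive tags equal to 1 occur exactly at the boundaries between two blocks. Let $xvy$ and $x'vy'$ be in $T$, with $|v|=26(2q+3)$. Then $v$ contains $2q+1$ consecutive blocks of the first word. The inner $2q-1$ of them are delimited by tags $1111$, so they are blocks of the second word too. They include a complete group, which the first decoration bits identify as a group of both words.

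The second decoration bits show that the two computations are in the same state at the start of this group. Follow the first computation up to that point and the second from there on. This gives $xvy'\in T$. By Lm.~\ref{lm:splice}, $T$ is SLT of width $26(2q+3)+1=O(\log n)$. This completes the proof of Th.~\ref{th:main}.\qed

\section{Complexity of the Dyck alphabet and of the SLT width}\label{sec:complexity}
The two bounds combine into an exact description.

\begin{corollary}\label{cor:exact}
Let $D$ be the Dyck language over a Dyck alphabet $\Omega$, and let $h:\Omega\to\Sigma$ be letter-to-letter. The following are equivalent.
\begin{enumerate}
\item Every CF language over $\Sigma$ equals $h(D\cap R)$ for some regular $R$.
\item Every CF language over $\Sigma$ equals $h(D\cap R)$ for some SLT $R$.
\item Every ordered pair of letters is the image of at least two pairs of brackets, and every letter is the image of a neutral symbol.
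\end{enumerate}
For languages of even-length words, the same holds without the condition on neutral symbols. The smallest alphabet in Th.~\ref{th:old} therefore has exactly $2|\Sigma|^2$ pairs of brackets and $|\Sigma|$ neutral symbols.
\end{corollary}
\begin{proof}
Under (3), $\Omega$ contains a copy of $\Omega^{(1)}_\Sigma$ on which $h$ is $\rho$, so Th.~\ref{th:main} gives (2). Clearly (2) implies (1). Under (1), Th.~\ref{th:lower} gives the condition on brackets, and a word of length one can only be the image of a neutral symbol. For even-length words, recall that Th.~\ref{th:main} uses no neutral symbols and that the language of Th.~\ref{th:lower} has only such words.\qed
\end{proof}

There is a parallel with the extended Medvedev theorem~\cite{CSP12}. For regular languages, two copies of each \emph{letter} are necessary and sufficient. For CF languages, two copies of each \emph{ordered pair of letters} are necessary and sufficient. In the first case the second copy is needed because SLT languages are weaker than regular ones. In the second case it is needed even with an arbitrary regular $R$, and strict local testability costs no further symbols.

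The order of the width in Th.~\ref{th:main} cannot be improved, whatever fixed alphabet is used.

\begin{proposition}
Fix $\Sigma$ and a Dyck alphabet $\Omega$ with Dyck language $D$. For every large $n$ there is a language with a CNF grammar of at most $n$ nonterminals such that each of its representations $h(D\cap R)$, with $h$ letter-to-letter and $R$ $k$-SLT, satisfies $k\ge\log n/\log|\Omega|-O(1)$.
\end{proposition}
\begin{proof}
Let $j$ be the largest integer with $2s^j\le n$. Each subset of $\Sigma^j$ has a CNF grammar with one nonterminal per letter and one per proper prefix, hence at most $n$ in all. This gives $2^{s^j}\ge2^{n/(2s)}$ languages. There are $s^{|\Omega|}$ letter-to-letter homomorphisms, and at most $2^{4|\Omega|^k}$ SLT languages of width at most $k$. If width $k$ suffices for all these languages, then $4|\Omega|^k+|\Omega|\log s\ge n/(2s)$.\qed
\end{proof}

\section{Conclusion}
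We have determined the least grammar-independent alphabet for the non-erasing CST. It has two pairs of brackets for each ordered pair of terminal letters, and one neutral symbol for each letter. The size that was known to suffice for linear grammars in DGNF thus suffices for all CF grammars, and it is necessary for them. It is compatible with an SLT language whose width has the optimal order in the grammar size.

Two questions remain. The constant in the bound $O(\log n)$ on the width grows extremely fast with $|\Sigma|$, because of the nested choices of scale in Lm.~\ref{lm:plan}; we do not know whether it can be made polynomial with the optimal alphabet. Also, our construction may give a word many representations. We do not know whether, over the same alphabet, every unambiguous language has a representation in which $\rho$ is injective on $D^{(1)}_\Sigma\cap T$.

\end{document}
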